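\documentclass[12pt, a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=0.96in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{On the Cones That Contain a Schauder Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the convex cones in a Banach space with a basis that contain a Schauder basis of the whole space. For superreflexive spaces the answer is local: the cone must have dense span and contain arbitrarily long finite sequences that are uniformly basic and uniformly complemented. The criterion and its proof show that: 1) a Banach lattice with a basis has a positive basis if it is not superreflexive, or if it has uniformly complemented sublattices of arbitrarily large finite dimension, and this covers all separable rearrangement invariant spaces; 2) a cone with dense span in $L^p$, $2\le p<\infty$, contains a basis if and only if it contains a weakly null sequence of unit vectors, which is false for $1<p<2$; 3) every $L^p$, $1\le p<\infty$, has a non-negative almost greedy basis. In particular, although $L^2$ has no non-negative frame, it has a non-negative basis satisfying both frame inequalities in their weak type form.
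\end{abstract}

\maketitle

\section{The problem. An introduction}

Let $X$ be an infinite-dimensional real Banach space. A \emph{cone} is a nonempty set $C\subset X$ stable under addition and under multiplication by non-negative numbers; it need not be closed. We call $C$ \emph{total} if $C-C$ is dense in $X$. Our question is when a Schauder basis of $X$ can be chosen inside a given total cone.

The basic example is the cone of non-negative functions in $L^p=L^p(0,1)$. The best coordinate systems cannot lie in this cone. This was shown by Kozlov \cite{Koz1948} for orthonormal bases, and is also true for frames and unconditional bases, see Powell and Spaeth \cite{PS2016}, Nikolski and Volberg \cite{NV2018}, and the work of Arutyunyan discussed in \cite{NV2018}. Both \cite{PS2016} and \cite{NV2018} record the problem of whether a \emph{conditional} basis of $L^p$ can be non-negative. Such bases were found by Johnson and Schechtman \cite{JS2015} for $p=1$, by Freeman, Powell and Taylor \cite{FPT2021} for $p=2$, and recently by Freeman, Liehr and Taylor \cite{FLT2026} in general:

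\medskip
\emph{For $1\le p<\infty$ and $\eps>0$, the space $L^p$ has a non-negative Schauder basis with basis constant less than $1+\eps$.}
\medskip

These constructions rely on computations in $\ell^p$ and on contractive projections in $L^p$. Problem 5.4 of \cite{FPT2021} asks for other Banach lattices with positive bases, and whether a lattice with a basis can fail to have a positive one. Here we give a criterion valid for every cone in every space with a basis.

\subsection{Results}
We write $f\otimes x$ for the operator $y\mapsto f(y)x$. Vectors $d_1,\dots,d_N\in X$ form a \emph{$K$-system} if there are $f_1,\dots,f_N\in X^*$ such that
$$
f_j(d_k)=\delta_{jk},\qquad \Big\|\sum_{k\le n}f_k\otimes d_k\Big\|_{X\to X}\le K\quad(1\le n\le N).
$$
For instance, consecutive terms of a basis with constant $K$ form a $2K$-system.

\begin{theorem}\label{main}
Let $X$ have a Schauder basis and let $C\subset X$ be a total cone. The following are equivalent.

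\textup{(a)} $C$ contains a Schauder basis of $X$.

\textup{(b)} There are a constant $K$ and a basis of $X$, with partial sum projections $S_m$, such that for all $N,m\in\bN$ and $\delta>0$ the cone $C$ contains a $K$-system $d_1,\dots,d_N$ with $\|S_md_k\|\le\delta\|d_k\|$ for all $k$.

If $X$ is superreflexive, they are also equivalent to

\textup{(c)} For some $K$, the cone $C$ contains $K$-systems of every length.
\end{theorem}

Thus, if some basis has arbitrarily long runs of consecutive terms in a total cone, then another basis lies entirely in that cone. No unconditionality or symmetry is assumed.

\begin{theorem}\label{lattice}
A Banach lattice $X$ with a Schauder basis has a Schauder basis of positive vectors in each of the following cases:

\textup{(1)} $X$ is not superreflexive;

\textup{(2)} $X$ has uniformly complemented sublattices of arbitrarily large finite dimension.

In particular, every separable rearrangement invariant space on $(0,1)$ or $(0,\infty)$ has a non-negative Schauder basis.
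\end{theorem}

Next we ask how good a basis in a cone can be. A seminormalized basis $(u_k)$ is \emph{quasi-greedy} if the sum of any $n$ terms with largest coefficients (in modulus) in the expansion of $x$ has norm at most $c\|x\|$, with $c$ independent of $n$ and $x$. It is \emph{almost greedy} if, in addition, $\|\sum_{k\in A}u_k\|$ is determined by $|A|$ up to a constant factor; see \cite{DKKT2003} for the equivalent formulation in terms of best approximation. With $(a_k^*)$ the decreasing rearrangement of $(|a_k|)$, put $\|a\|_{p,\infty}=\sup_k k^{1/p}a_k^*$ and $\|a\|_{p,1}=\sum_k k^{1/p-1}a_k^*$.

\begin{theorem}\label{greedy}
Let $X$ have a Schauder basis, and let $1\le p<\infty$. Suppose that a total cone $C\subset X$ contains a sequence equivalent to the unit vector basis of $\ell^p$ whose closed span is complemented. Then $C$ contains an almost greedy Schauder basis $(u_k)$ of $X$ such that, for some constant $c$,
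\begin{equation}\label{lorentz}
c^{-1}\|a\|_{p,\infty}\le\Big\|\sum_k a_ku_k\Big\|\le c\|a\|_{p,1}.
\end{equation}
In particular, $L^p$ has a non-negative basis with these properties.
\end{theorem}

\begin{theorem}\label{Lp}
I. Let $C$ be a total cone in $L^p$, $2\le p<\infty$ \textup(for example, in a separable Hilbert space\textup). Then $C$ contains a Schauder basis of $L^p$ if and only if it contains a weakly null sequence of unit vectors. In that case it contains an almost greedy one.

II. For $1<p<2$, there is a total cone in $L^p$ that contains a weakly null sequence of unit vectors but no Schauder basis of $L^p$.
\end{theorem}

\subsection{Comments}

\textbf{(1)} Disjoint non-negative functions in $L^p$ form $1$-systems, so Theorem \ref{lattice} contains the existence statements of \cite{JS2015}, \cite{FPT2021} and \cite{FLT2026} quoted above. It does not give the basis constant $1+\eps$.

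\textbf{(2)} Theorem \ref{lattice} leaves one case of \cite[Problem 5.4]{FPT2021} undecided. A lattice with a basis but without a positive basis would be superreflexive and would fail condition (2). In particular, it would be a reflexive lattice with no complemented positive disjoint sequence. The existence of such a lattice is a known problem, see \cite[Section 4]{FHT2015}, and we know of no example. Condition (2) holds whenever there are infinitely many atoms. So $X\oplus\ell^2$ has a positive basis for \emph{every} Banach lattice $X$ with a basis.

\textbf{(3)} For $p=2$, Theorem \ref{greedy} and duality give a non-negative basis of $L^2$ with
$$
c^{-1}\big\|((f,u_k))_k\big\|_{2,\infty}\le\|f\|_2\le c\big\|((f,u_k))_k\big\|_{2,1},\qquad f\in L^2.
$$
With the $\ell^2$ norm on both sides this is the definition of a frame, and then non-negativity is impossible \cite{PS2016}, \cite{NV2018}. So the obstruction found in those papers disappears when the frame inequalities are weakened within the Lorentz scale.

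\textbf{(4)} The cones may be much smaller than the cone of non-negative functions, and $X$ need not be a lattice. For example, $L^p$ has a basis of polynomials with non-negative coefficients, and Sobolev spaces and Schatten classes have positive bases; see \S\ref{examples}.

\textbf{(5)} Several ingredients have predecessors. Attaching the vectors of a given basis to auxiliary positive vectors is the idea of \cite{JS2015}. A rank one correction of small norm, made possible by a conditional auxiliary basis, is used in \cite{FLT2026}; Lemma \ref{thin} is a substitute, for arbitrary bases, for the $\ell^p$ constructions of \cite{FPT2021} and \cite{FLT2026}. The exchange of blocks in \S\ref{proofmain} is in the spirit of Johnson, Rosenthal and Zippin \cite{JRZ1971}. The passage to almost greedy bases in \S\ref{dkk} is the method of Dilworth, Kalton and Kutzarova \cite{DKK2003}, see also \cite{AADK2019}; our contribution there is to keep the basis in the cone.

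\medskip

Theorem \ref{main} is proved in \S2, Theorem \ref{lattice} in \S3, and Theorem \ref{greedy} in \S4. Counterexamples and Theorem \ref{Lp} are in \S5.

\section{Absorbing vectors into a cone, and proof of Theorem \ref{main}}

The mechanism is easiest to see when no partial sums have to be estimated.

\subsection{Positive Markushevich bases always exist}
The following answers the first question in \cite[Problem 5.5]{FPT2021}.

\begin{proposition}
Every separable Banach lattice has a Markushevich basis of positive vectors.
\end{proposition}

\begin{proof}
We may assume the dimension infinite. A disjoint sequence of nonzero positive vectors is basic. By the Gurarii--Kadets theorem \cite[Chapter 1]{HMVZ2008} it extends to a Markushevich basis of the lattice. Split this basis into two infinite families $(d_n)$ and $(x_n)$ with $d_n\ge0$, and let $d_n^*$ be the coordinate functional of $d_n$. For any $\eps_n>0$, the vectors $d_n$, $d_n+\eps_nx_n$ form a Markushevich basis. The operator $\id+\sum_n\eps_n d_n^*\otimes|x_n|$ makes all of them positive, and it is invertible if the $\eps_n$ are small enough.
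\end{proof}

This does not give a Schauder basis, because $d_n$ and $d_n+\eps_nx_n$ are nearly collinear. We will replace $d_n$ by a long block of vectors from the cone, which absorbs $x_n$ with a bounded basis constant.

We write FDD for a finite-dimensional Schauder decomposition. If the spaces of an FDD have bases with uniformly bounded constants, then listing these bases one after another gives a basis, with a constant depending only on those involved. A basis is \emph{bimonotone} if the projections onto all intervals of indices have norm one. Every basis is bimonotone in an equivalent norm.

\subsection{Models}
Until the end of the proof of (b)$\Rightarrow$(a), fix $C$ and a basis $(x_i)$ of $X$ as in (b). We may suppose that $(x_i)$ is normalized and bimonotone.

Let $(e_k)$ be a basis of a Banach space $D$, with coordinate functionals $e_k^*$. For a finite interval $J\subset\bN$, let $D_J$ be the span of $(e_k)_{k\in J}$ and $\Pi_J$ the coordinate projection onto it. If $J=[1,N]$, we write $D_N$ and $\Pi_N$. Inequalities, moduli and supports of vectors and functionals are understood coordinatewise.

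We call $(e_k)$ a \emph{model} if there is $L\ge1$ such that for all $N,m$ and $\delta>0$ there are operators $U:D_N\to X$ and $V:X\to D_N$ with
\begin{equation}\label{model}
VU=\id,\qquad \|U\|,\|V\|\le L,\qquad \|S_mU\|\le\delta,\qquad Ue_k\in C\quad(k\le N).
\end{equation}

A model exists. Indeed, for each $n$ take a normalized $K$-system $(d_k^n)_{k\le n}$ in $C$, with functionals $f_k^n$ and with $\|S_nd_k^n\|\le1/n$. Along a subsequence, the limit $\|\sum a_ke_k\|=\lim_n\|\sum a_kd^n_k\|$ exists for all finitely supported $a$. It is a norm, and $(e_k)$ is a basis of the completion. For fixed $N,m,\delta$ and large $n$ in the subsequence, $Ue_k=d_k^n$ and $V=\sum_{k\le N}f_k^n\otimes e_k$ satisfy \eqref{model} with $L=2K$.

Composition of operators gives the following transfer rule.

\smallskip
(T) \emph{Let $(e_k)$ be a model and $(e_k')$ a basis of a space $D'$. Suppose that for arbitrarily large $N$ there are $N'$ and uniformly bounded operators $A:D'_N\to D_{N'}$, $B:D_{N'}\to D'_N$ with $BA=\id$ and $Ae_k'\ge0$. Then $(e_k')$ is a model.}
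\smallskip

In particular, a model can be taken normalized and bimonotone.

We shall also use the following formula, valid in any finite-dimensional normed space ordered by a basis:
\begin{equation}\label{HB}
\min\{\|r\|:\ r\ge y\}=\max\{g(y):\ g\ge0,\ \|g\|\le1\}.
\end{equation}
The inequality $\ge$ is clear. For the converse, separate a ball from the set $\{r:r\ge y\}$, and note that a functional bounded below on this set is non-negative.

\subsection{Thin models}
Call a basis \emph{thin} if for every $R$ there are finitely supported functionals $\eta,\psi$ with $|\eta|\le\psi$ and $\|\eta\|>R\|\psi\|$. This strong form of conditionality is preserved by renorming and by positive rescaling of the vectors.

\begin{lemma}\label{thin}
There exists a thin model.
\end{lemma}

\begin{proof}
Let $(e_k)$ be a normalized bimonotone model. An \emph{$R$-thin block} is a basis $(w_k)_{k\in J}$ of some $D_J$ such that $w_k\ge e_k$ and, for some functionals $\eta,\psi$ supported in $J$,
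$$
|\eta(w_k)|\le\psi(w_k)\quad(k\in J),\qquad \|\eta\|\ge R\|\psi\|>0.
$$
It suffices to find such blocks with bounded basis constants and with $R$ and $\min J$ arbitrarily large. Indeed, substituting $w_k$ for $e_k$ on a sequence of successive intervals with $R\to\infty$ gives a thin basis of $D$, which is a model by (T).

\smallskip
(1) \emph{The unit vector basis of $\ell^1$ has such blocks.} On $[1,n]$, or on any translate of it, take $w_k=e_k+e_{k+1}$ for $k<n$, and $w_n=e_n$. If $x=\sum a_kw_k$, then $a_t$ is an alternating sum of coordinates of $x$, and $\sum_{k\le t}a_kw_k=\Pi_tx+a_te_{t+1}$ for $t<n$. So the basis constant is at most $2$. The functionals $\psi=\sum_{k\le n}e_k^*$ and $\eta=\sum_{k\le n}(-1)^k(n+1-k)e_k^*$ show that the block is $n$-thin. Hence we are done whenever the basis of $\ell^1$ is a model.

\smallskip
(2) We may assume that $(e_k)$ is not thin, so that for some $M\ge 1$ the inequality $|\eta|\le\psi$ implies $\|\eta\|\le M\|\psi\|$. For a finitely supported functional $g\ge0$ put
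$$
\rho(g)=\max\{g(y):\ y\ge0,\ \|y\|\le1\}.
$$
By bimonotonicity, $y$ can be taken in any $D_J$ such that $J$ contains the support of $g$. The function $\rho$ is monotone and sublinear. Formula \eqref{HB}, applied in $D_J^*$, gives $\psi\ge g$ with $\|\psi\|=\rho(g)$. Therefore
\begin{equation}\label{rho}
|\eta|\le g\quad\Longrightarrow\quad\|\eta\|\le M\rho(g).
\end{equation}
Let $\beta(n)$ be the supremum of $\rho(g_1+\dots+g_n)$ over functionals $g_j\ge0$ with successive finite supports and $\rho(g_j)\le1$. The sequence $\beta$ is nondecreasing and subadditive, so $b=\lim\beta(n)/n=\inf\beta(n)/n$ exists.

\smallskip
(3) \emph{The case $b>0$.} For any $n'$ there are $g_1,\dots,g_{n'}$ as above and $y\ge0$ with $\|y\|\le1$ and $\sum g_j(y)\ge bn'/2$. At least $bn'/4$ of them satisfy $g_j(y)\ge b/4$. Discarding some and rescaling the others, we get the following for each $n$: adjacent intervals $J_1<\dots<J_n$ beyond $n$, functionals $g_j\ge0$ supported in $J_j$, and $y\ge0$ such that
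$$
\|y\|\le1,\qquad g_j(y)=1,\qquad\|g_j\|\le M_1:=4M/b.
$$
Put $J=\bigcup J_j$, $y_j=\Pi_{J_j}y$, $s_j=y_j+\dots+y_n$ and $h_j=g_j-g_{j-1}$, with $s_{n+1}=0$ and $g_0=0$. Then $s_j\ge0$, $\|s_j\|\le1$ and $h_i(s_j)=\delta_{ij}$. Let $R_n=\max_\pm\|\sum_j\pm h_j\|$. If $R_n$ is bounded, the operators $(a_j)\mapsto\sum a_js_j$ and $x\mapsto(h_j(x))$ show that the basis of $\ell^1$ is a model, and we are done.

Otherwise, put
$$
w_k=e_k+g_j(e_k)s_{j+1},\qquad k\in J_j.
$$
This is a triangular change of basis in $D_J$. For $k\in J_j$, the number $g_i(w_k)$ equals $g_j(e_k)$ if $i\ge j$, and $0$ if $i<j$. Hence $|(\sum\pm h_i)(w_k)|=g_n(w_k)$, and the block is $(R_n/M_1)$-thin. If $x=\sum a_kw_k$ and $t\in J_j$, then
$$
\sum_{k\le t}a_kw_k=\Pi_tx+\alpha(\id-\Pi_t)s_j+\alpha's_{j+1},
$$
where
$$
\alpha=\sum_{i<j}\sum_{k\in J_i}a_kg_i(e_k)=g_{j-1}(x),\qquad
\alpha'=\sum_{k\in J_j,\,k\le t}a_kg_j(e_k)=g_j\big(\Pi_t(x-\alpha y_j)\big).
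$$
So the basis constant is at most $(1+M_1)^2$.

\smallskip
(4) \emph{The case $b=0$.} Write $e_A^*=\sum_{k\in A}e_k^*$, so that $1\le\rho(e_A^*)\le\beta(|A|)$ for finite $A\neq\emptyset$. Ramsey's theorem and diagonalization give an infinite set $\mathcal N\subset\bN$ and numbers $\lambda(n)\ge1$ such that
\begin{equation}\label{ramsey}
\lambda(|A|)\le\rho(e_A^*)\le2\lambda(|A|)
\end{equation}
whenever $A\subset\mathcal N$ and $\min A$ is large enough in terms of $|A|$. If $\lambda$ has a bounded subsequence, then by \eqref{rho} the sums $\sum_{k\in A}\pm e_k^*$ are uniformly bounded for some arbitrarily large sets $A$. In that case the basis of $\ell^1$ is again a model. So assume $\lambda(n)\to\infty$.

Fix $\nu\ge2$. Choose integers $n_1<\dots<n_\nu=n$, each dividing the next, with $\lambda(n_l)\ge\nu\lambda(n_{l-1})$. For each $l$, partition $[1,n]$ into intervals of length $n_l$, and let $\mathcal I$ be the family of all these intervals. Each $i\le n$ lies in exactly $\nu$ members of $\mathcal I$. Since $b=0$, there is $q$ with $\nu\beta(q)/q\le1/n$. Choose sets $A_i$ of cardinality $q$ and points $\tau_i$,
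$$
A_1<\tau_1<A_2<\tau_2<\dots<A_n<\tau_n,
$$
in $\mathcal N$, so far out that \eqref{ramsey} holds for all cardinalities up to $n$. Take adjacent intervals $J_i\supset A_i\cup\{\tau_i\}$, and put $J_I=\bigcup_{i\in I}J_i$ and $J=\bigcup_{i\le n}J_i$.

For $I\in\mathcal I$, choose $y_I\ge0$ supported in $J_I$ with $\|y_I\|\le1$ and
\begin{equation}\label{yI}
\sum_{i\in I}e^*_{\tau_i}(y_I)\ge\lambda(|I|).
\end{equation}
Since $\sum_Ie_{A_i}^*(y_I)\le\nu\beta(q)$, there is $\sigma_i\in A_i$ with $\sum_Ie^*_{\sigma_i}(y_I)\le1/n$. Replace the coordinates $\sigma_1,\dots,\sigma_n$ of every $y_I$ by zero. Now $\|y_I\|\le2$, while $y_I\ge0$ and \eqref{yI} still hold. Define
$$
g_I=\frac1{\lambda(|I|)}\sum_{i\in I}e^*_{\sigma_i},\qquad G=\sum_{I\in\mathcal I}g_I\otimes y_I.
$$
Every $g_I$ is disjoint from every $y_{I'}$, so $G^2=0$ and $G\Pi_tG=0$ for all $t$.

Let $t\in J$. The operator $g_I\otimes y_I$ commutes with $\Pi_t$ unless $t\in J_I$. The intervals with $t\in J_I$ form a chain $I_1\subset\dots\subset I_\nu$. For $l\ge2$, split $g_{I_l}$ into three parts, according to whether $i$ is to the left of $I_{l-1}$, in $I_{l-1}$, or to the right of it. The middle part has $\rho\le2/\nu$. All the outer parts, together with $g_{I_1}$, have $\rho\le2$ and can be listed with successive supports. Hence $\rho(\sum_lg_{I_l})\le2+2\beta(2\nu)\le4\beta(2\nu)$. By \eqref{rho}, $\sum_l|g_{I_l}(x)|\le4M\beta(2\nu)\|x\|$ for all $x$, and so
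$$
\|G\Pi_t-\Pi_tG\|\le16M\beta(2\nu)=:1/\theta.
$$
For $t\notin J$ the commutator is zero.

Put $w_k=(\id+\theta G)e_k\ge e_k$ for $k\in J$. The partial sum projections of this basis of $D_J$ are
$$
(\id+\theta G)\Pi_t(\id-\theta G)=\Pi_t+\theta(G\Pi_t-\Pi_tG),
$$
and their norms are at most $2$. Finally, take $\psi=\sum_ie^*_{\tau_i}$ and $\eta=\theta\nu\sum_ie^*_{\sigma_i}$. We have $\eta(w_k)=\eta(e_k)$ and $\psi(w_k)\ge0$ for all $k$, and $\psi(w_{\sigma_i})\ge\theta\nu$ by \eqref{yI}. Thus $|\eta(w_k)|\le\psi(w_k)$. By \eqref{rho} and \eqref{ramsey},
$$
\frac{\|\eta\|}{\|\psi\|}\ge\frac{\theta\nu\lambda(n)}{2M\lambda(n)}=\frac{\nu}{32M^2\beta(2\nu)}\longrightarrow\infty\qquad(\nu\to\infty).
$$
This gives the required blocks.
\end{proof}

We record a special case for use in \S4.

\begin{lemma}\label{thinlp}
For $1\le p<\infty$ and every $R$, the unit vector basis of $\ell^p$ has an $R$-thin block with basis constant at most $2$ and with $1\le\|w_k\|\le3$.
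\end{lemma}

\begin{proof}
For $p=1$ use step (1). For $p>1$ use step (4), with $M=1$ and $\beta(n)=\lambda(n)=n^{1-1/p}$. The matrix of $G$ has zero diagonal, so $Ge_k$ is the value at $e_k$ of the commutator of $G$ with $\Pi_k-\Pi_{k-1}$. Hence $\theta\|Ge_k\|\le2$.
\end{proof}

\subsection{Two lemmas on absorption}
For a finite-dimensional normed space $W$ ordered by a basis, put
$$
\gamma(W)=\max\{\|\eta\|:\ \eta,\psi\in W^*,\ |\eta|\le\psi,\ \|\psi\|\le1\}.
$$

\begin{lemma}\label{pairs}
If $\gamma=\gamma(W)\ge2$, there are $v,r\in W$ and $\eta,\psi\in W^*$ such that
\begin{gather*}
\eta(v)=\psi(r)=1,\qquad\eta(r)=\psi(v)=0,\\
\|r\|=\|\psi\|=1,\qquad\|v\|\le2,\qquad\|\eta\|\le3,\qquad
|v|\le2\gamma r,\qquad|\eta|\le4\psi/\gamma.
\end{gather*}
\end{lemma}

\begin{proof}
Choose $\eta_0,\psi$ with $\|\eta_0\|=1$, $\|\psi\|\le1$ and $|\eta_0|\le\psi/\gamma$, and a unit vector $v_0$ with $\eta_0(v_0)=1$. If $g\ge0$ and $\|g\|\le1$, then $g(|v_0|)=g'(v_0)$ for some $g'$ with $|g'|=g$, so $g(|v_0|)\le\gamma$. By \eqref{HB} there is $r$ with $\|r\|\le1$ and $|v_0|\le\gamma r$. Now
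$$
1=\eta_0(v_0)\le|\eta_0|(|v_0|)\le\psi(r)\le1,
$$
so $\psi(r)=\|\psi\|=\|r\|=1$. The numbers $a=\psi(v_0)$ and $a'=\eta_0(r)$ satisfy $|a|\le1$ and $|a'|\le1/\gamma\le1/2$. Then $v=v_0-ar$ and $\eta=(\eta_0-a'\psi)/(1-aa')$ have the stated properties.
\end{proof}

The next lemma places a good basis of $D_J\oplus\bR$ in a cone that is very flat in the extra direction. The norm on $D_J\oplus\bR$ is $\|(w,a)\|=\|w\|+|a|$.

\begin{lemma}\label{absorb}
Let $(e_k)$ be a thin normalized bimonotone basis, $m\ge0$ and $\eps>0$. There are an interval $J$ starting at $m+1$ and $\phi\in D_J^*$ with $\|\phi\|\le\eps$ such that the cone
$$
\{(w,a):\ w\ge0,\ |a|\le\phi(w)\}
$$
contains a basis of $D_J\oplus\bR$ whose basis constant is at most an absolute constant.
\end{lemma}

\begin{proof}
We have $\gamma(D_J)=1$ if $|J|=1$. Adding a point to an interval $J$ does not decrease $\gamma(D_J)$, and increases it by at most $1$. By thinness, $\gamma(D_J)\to\infty$ when $|J|\to\infty$ and $\min J$ is fixed. So, given $n\ge4/\eps$, we can choose adjacent intervals $J_1<\dots<J_n$ starting at $m+1$ such that
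$$
n+2-j\le\gamma_j:=\gamma(D_{J_j})\le n+3-j.
$$
Then $\gamma_1\ge n$, $\gamma_{j-1}\le2\gamma_j$ and $2\le\gamma_n\le3$. Let $J=\bigcup J_j$.

Take $v_j,r_j,\eta_j,\psi_j$ from Lemma \ref{pairs} for $D_{J_j}$, and extend the functionals by zero to the other coordinates of $D_J\oplus\bR$. Put $v_0=(0,1)$, $r_0=0$ and $\eta_0(w,a)=a$. Define $T_j:D_{J_j}\to D_J\oplus\bR$ by
$$
T_jy=y+\eta_j(y)(v_{j-1}-v_j)+\psi_j(y)(31r_j+16r_{j-1}).
$$
The basis will consist of the vectors $T_je_k$, where $k\in J_j$ and $1\le j\le n$, in increasing order of $k$, followed by $v_n+6r_n$. We take $\phi=4\psi_1/\gamma_1\ge0$.

\smallskip
(1) \emph{The vectors lie in the cone.} For $y\ge0$ in $D_{J_j}$, Lemma \ref{pairs} gives
$$
|\eta_j(y)v_j|\le8\psi_j(y)r_j\quad(j\ge1),\qquad|\eta_j(y)v_{j-1}|\le16\psi_j(y)r_{j-1}\quad(j\ge2).
$$
Hence $T_je_k=(w,a)$ with $w\ge e_k$. If $j\ge2$, then $a=0$. If $j=1$, then $|a|=|\eta_1(e_k)|\le\phi(e_k)\le\phi(w)$. Also $v_n+6r_n\ge0$, because $\gamma_n\le3$.

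\smallskip
(2) \emph{The basis constant.} Clearly $\|T_j\|\le60$. Since $\eta_j(y)=\eta_{j-1}(T_jy)$ and $32\psi_j(y)=\psi_j(T_jy)$, the definition of $T_j$ also gives $\|y\|\le15\|T_jy\|$. So $(T_je_k)_{k\in J_j}$ is a basis, with bounded constant, of the range of $T_j$, which is
$$
W_j=(D_{J_j}\cap\ker\eta_j\cap\ker\psi_j)+\bR v_{j-1}+\bR\big(r_j+\tfrac12r_{j-1}\big).
$$
Let $P_j$ be the coordinate projection onto $\bR v_0+D_{J_1}+\dots+D_{J_j}$, and put
$$
Q_j=P_j-\eta_j\otimes v_j+\sum_{i=j+1}^n\big(-\tfrac12\big)^{i-j}\psi_i\otimes r_j.
$$
Then $\|Q_j\|\le8$. Evaluating $Q_j$ on the three summands of $W_i$ shows that it is the identity on $W_i$ for $i\le j$ and vanishes on $W_i$ for $i>j$. Thus the vectors $T_je_k$ together form a basic sequence with bounded constant. There are $|J|$ of them and $\eta_n$ annihilates them, so they span $\ker\eta_n$. The last vector satisfies $\eta_n(v_n+6r_n)=1$ and $\|\eta_n\|\,\|v_n+6r_n\|\le24$. Adding it gives a basis of $D_J\oplus\bR$ with bounded constant.
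\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

For (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c), use the basis given by (a) and its consecutive terms.

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
Fix a thin normalized bimonotone model $(e_k)$, with constant $L$. Below, ``uniformly'' means with bounds depending only on $L$. Put $\delta_i=2^{-i}\delta$, where $\delta<1/(2L)$ will be chosen in terms of $L$.

\smallskip
(1) Given $N$, $m$ and $\delta'<1/(2L)$, there are $m'>m$ and operators $U,\widetilde U:D_N\to X$, $V:X\to D_N$ such that
\begin{equation}\label{place}
\begin{gathered}
UD_N\subset(S_{m'}-S_m)X,\qquad VU=\id,\qquad\widetilde Ue_k\in C,\\
\|U-\widetilde U\|\le\delta',\qquad\|U\|,\|\widetilde U\|\le L,\qquad\|V\|\le2L.
\end{gathered}
\end{equation}
Indeed, take $\widetilde U,\widetilde V$ as in \eqref{model} with $\|S_m\widetilde U\|\le\delta'/2$. Then put $U=(S_{m'}-S_m)\widetilde U$ with $m'$ large, and $V=(\widetilde VU)^{-1}\widetilde V$.

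\smallskip
(2) We construct integers $m_n,N_n$, spaces $E_n=(S_{m_n}-S_{m_{n-1}})X$, and operators $U_n:D_{N_n}\to E_n$ and $V_n:X\to D_{N_n}$. Start with $m_0=0$, $m_1=1$, $N_1=0$, $D_0=\{0\}$ and zero operators.

Suppose stage $n$ is complete, and let $H_n=E_n\cap\ker V_n$. For $m_{n-1}<i\le m_n$ write
$$
x_i=h_i+U_ny_i,\qquad h_i\in H_n,\quad y_i=V_nx_i.
$$
As $C$ is total, there are $p_i,q_i\in C$ with $\|h_i-(p_i-q_i)\|\le\delta_i$. Apply Lemma \ref{absorb} once for each of these $i$. We get adjacent intervals $J_i$, the first of which starts at $N_n+1$, and functionals $\phi_i$ so small that
\begin{equation}\label{small}
\|\phi_i\|\,\big(\|p_i+q_i\|+L\|\,|y_i|\,\|\big)\le\delta_i.
\end{equation}
Let $N_{n+1}$ be the right end of the last interval. Take $m_{n+1}$, $U_{n+1}$, $\widetilde U_{n+1}$, $V_{n+1}$ from \eqref{place} with $N=N_{n+1}$, $m=m_n$ and $\delta'=\delta_{m_n}$.

\smallskip
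(3) The sums $E_n=U_nD_{N_n}\oplus H_n$ are uniformly direct. So $H_1,U_2D_{N_2},H_2,U_3D_{N_3},\dots$ is an FDD of $X$ with uniformly bounded constant, and so is its blocking
$$
F_n=H_n\oplus U_{n+1}D_{N_{n+1}}.
$$
The maps
$$
E_n\oplus D_{(N_n,N_{n+1}]}\to F_n,\qquad(x,w)\mapsto(x-U_nV_nx)+U_{n+1}(V_nx+w),
$$
are uniform isomorphisms: the inverse takes $h+U_{n+1}y$ to $(h+U_n\Pi_{N_n}y,\ y-\Pi_{N_n}y)$. With the sum norm, the domain has the monotone FDD $(\bR x_i\oplus D_{J_i})_{m_{n-1}<i\le m_n}$. For these $i$ put
$$
z_i=h_i+U_{n+1}y_i,\qquad\Lambda_i(w,a)=U_{n+1}w+az_i\quad(w\in D_{J_i},\ a\in\bR).
$$
It follows that the $\Lambda_i$ are uniform isomorphisms of $D_{J_i}\oplus\bR$ onto spaces $X_i$, and that $(X_i)_{i\ge1}$ is an FDD of $X$ with uniformly bounded constant. Let $\pi_i:X\to X_i$ be its coordinate projections. The images under $\Lambda_i$ of the bases from Lemma \ref{absorb}, listed in order, form a Schauder basis of $X$.

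\smallskip
(4) It remains to move this basis into $C$. For $m_{n-1}<i\le m_n$ put
\begin{gather*}
\widetilde z_i=p_i-q_i+\widetilde U_{n+1}y_i,\qquad b_i=p_i+q_i+\widetilde U_{n+1}|y_i|,\\
\widetilde\Lambda_i(w,a)=\widetilde U_{n+1}w+a\widetilde z_i+\phi_i(w)b_i.
\end{gather*}
Since $b_i\pm\widetilde z_i\in C$, we have $\widetilde\Lambda_i(w,a)\in C$ whenever $w\ge0$ and $|a|\le\phi_i(w)$. Also $\|\widetilde z_i-z_i\|\le(1+2L)\delta_i$, and so \eqref{small} gives $\|\widetilde\Lambda_i-\Lambda_i\|\le3L\delta_i$. If $\delta$ is small enough in terms of $L$, the operator
$$
\Gamma=\id+\sum_i(\widetilde\Lambda_i-\Lambda_i)\Lambda_i^{-1}\pi_i
$$
satisfies $\|\Gamma-\id\|<1$ and is invertible. As $\Gamma\Lambda_i=\widetilde\Lambda_i$, it takes the basis of step (3) to a basis of $X$ contained in $C$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)} for superreflexive $X$]
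Fix $f\in X^*$ and $\delta>0$. The number of terms with $|f(d_k)|>\delta$ in a normalized $K$-system is bounded independently of the system. Otherwise an ultrapower of $X$ would contain a normalized basic sequence that is not weakly null, which is impossible in a reflexive space.

Apply this to the first $m$ coordinate functionals of any basis of $X$. The number of terms with $\|S_md_k\|>\delta$ is then bounded as well. So a sufficiently long normalized $K$-system in $C$ has $N$ consecutive terms with $\|S_md_k\|\le\delta$, and these form a $2K$-system.
\end{proof}

\section{Banach lattices, and proof of Theorem \ref{lattice}}

Let $C=X_+$. We use three classical facts.

(i) A nonreflexive Banach lattice contains a positive disjoint sequence equivalent to the unit vector basis of $c_0$ or of $\ell^1$ (Lozanovskii, see \cite[Chapter 4]{AB2006}).

(ii) A Banach lattice that is not superreflexive contains, for every $n$, positive disjoint vectors $2$-equivalent to the unit vector basis of $\ell^1_n$ or of $\ell^\infty_n$ \cite[Section 1.f]{LT1979}.

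(iii) If $X^*$ has order continuous norm, in particular if $X$ is reflexive, then for every $f\in X^*_+$ and $\eps>0$ there is $u\in X_+$ such that $f((|x|-u)^+)\le\eps$ whenever $\|x\|\le1$ (Dodds and Fremlin, see \cite[Chapter 4]{AB2006}).

Copies of $\ell^\infty_n$ are complemented by the Hahn--Banach theorem. The span of a finite or infinite positive disjoint family $(d_k)$ equivalent to an $\ell^1$ basis is also complemented. To see this, extend the summing functional and take its modulus, obtaining $f\ge0$ with $f(d_k)\ge1$. Its components, given by $f_k(x)=\sup_nf(x\wedge nd_k)$ for $x\ge0$, satisfy $\sum f_k\le f$ and $f_k(d_j)=\delta_{jk}f(d_k)$. So $\sum f(d_k)^{-1}f_k\otimes d_k$ is a bounded projection. In both cases the norm of the projection depends only on the equivalence constant.

\subsection{Nonreflexive lattices}
Take $(d_k)$ from (i). In the $c_0$ case it is weakly null, and its finite subsets are $K$-systems with a fixed $K$. So condition (b) of Theorem \ref{main} holds for any basis of $X$.

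In the $\ell^1$ case, write $X=X_1\oplus[d_k]$, where brackets denote the closed span. The space $X_0=X_1\oplus[d_{2k-1}]$ is isomorphic to $X$, so it has a basis. Interlacing this basis with $(d_{2k})$ gives a basis of $X$ for which (b) holds.

\subsection{Reflexive lattices}
By (ii) and the remarks above, hypothesis (1) implies hypothesis (2), so assume (2). A finite-dimensional sublattice is spanned by disjoint positive unit vectors. Hence for some $K$ there are arbitrarily long families $d_1,\dots,d_n$ of such vectors, all of whose subfamilies are $K$-systems.

Let $(x_i)$ be a normalized basis with coordinate functionals $x_i^*$, and fix $m$ and $\delta$. Apply (iii) with $f=\sum_{i\le m}|x_i^*|$ and $\eps=\delta/4$. By disjointness, $\sum_k d_k\wedge u\le u$. Therefore
$$
\sum_{k\le n}\|S_md_k\|\le\sum_{k\le n}f(d_k)\le n\delta/4+f(u).
$$
For large $n$, at least half of the $d_k$ satisfy $\|S_md_k\|\le\delta$. Thus (b) holds.

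\subsection{Rearrangement invariant spaces}
In a separable rearrangement invariant space, averaging projections are contractive and dyadic step functions are dense \cite[Sections 2.a, 2.c]{LT1979}. Start with the interval $(0,1)$. At each step halve one of the current intervals or, on the half-line, add a new unit interval. Do this so that every dyadic interval of length at most one eventually occurs. The corresponding averaging projections have ranks $1,2,3,\dots$ and are the partial sum projections of a basis. Their ranges are sublattices, so hypothesis (2) holds. This completes the proof of Theorem \ref{lattice}. \qed

\medskip

For the same reason, every Banach function lattice on $(0,1)$ in which the Haar system is a basis has a non-negative basis.

\section{Almost greedy bases, and proof of Theorem \ref{greedy}}

Keeping every second vector of the given sequence, as in \S3.1, and renorming, we may assume the following: $X=X_0\oplus\ell^p$, the space $X_0$ has a normalized basis $(x_i)$, and the unit vectors $d_k$ of $\ell^p$ lie in $C$.

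Partition $\bN$ into successive intervals $B_j$ with $|B_j|=2^j$, $j\ge1$. With $1/p+1/p'=1$, put
$$
e_j=2^{-j/p}\sum_{k\in B_j}d_k,\qquad t_j(a)=2^{-j/p'}\sum_{k\in B_j}a_k,\qquad Pa=\sum_jt_j(a)e_j.
$$
Then $P$ is a contractive projection of $\ell^p$ onto $D=[e_j]$, and $(e_j)$ is isometrically equivalent to the basis of $\ell^p$. We have $X=Y\oplus Z$, where $Y=X_0\oplus D$ and $Z=\ker P\subset\ell^p$.

\subsection{A basis dominating $(e_j)$}

\begin{lemma}\label{dominate}
There are a seminormalized basis $(y_j)$ of $Y$ and an automorphism $\Gamma$ of $X$, equal to the identity on $Z$, such that $\Gamma y_j-e_j\in C$ for all $j$.
\end{lemma}

\begin{proof}
Let $\delta_i=2^{-i}\delta$ with $\delta$ small. We construct adjacent intervals $J_i$ covering $\bN$ and vectors $v_i\in D_{J_i}$. At step $i$, put $z_i=x_{(i+1)/2}$ if $i$ is odd, and $z_i=v_{i/2}$ if $i$ is even. Choose $p_i,q_i\in C$ with $\|z_i-(p_i-q_i)\|\le\delta_i$. Translate a block from Lemma \ref{thinlp} to the next free position, obtaining a basis $(w_j)_{j\in J_i}$ of $D_{J_i}$. We choose it so thin that, for the order defined by $(w_j)$,
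$$
\gamma_i:=\gamma(D_{J_i})\ge\max\big(2,\|p_i+q_i\|/\delta_i\big).
$$
Take $v_i,r_i,\eta_i,\psi_i$ from Lemma \ref{pairs} for this order.

Since $D$ is the $\ell^p$-sum of the $D_{J_i}$, the projection $\sum\eta_i\otimes v_i$ has norm at most $6$ on $D$. So $Y$ is the direct sum of $X_0\oplus[v_i]$, which has the basis $(z_i)$, and the $\ell^p$-sum of the hyperplanes $\ker\eta_i\subset D_{J_i}$. Therefore the spaces $Y_i=\ker\eta_i\oplus\bR z_i$ form an FDD of $Y$. Let $\pi_i$ be its coordinate projections, extended by zero to $Z$. The operator
$$
T_i=\id+\eta_i\otimes(z_i-v_i)+8\psi_i\otimes r_i:\ D_{J_i}\to Y_i
$$
takes $v_i$ to $z_i$ and $r_i$ to $9r_i$, and it fixes $\ker\eta_i\cap\ker\psi_i$. So the norms of $T_i$, $T_i^{-1}$ and $\pi_i$ are bounded independently of $i$ and $\delta$. The vectors $y_j=T_iw_j$, $j\in J_i$, form a seminormalized basis of $Y$.

Put
$$
\widetilde T_i=T_i+\eta_i\otimes(p_i-q_i-z_i)+4\gamma_i^{-1}\psi_i\otimes(p_i+q_i).
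$$
Then $\|\widetilde T_i-T_i\|\le7\delta_i$, so $\Gamma=\id+\sum(\widetilde T_i-T_i)T_i^{-1}\pi_i$ is invertible for small $\delta$. For $j\in J_i$,
\begin{align*}
\Gamma y_j-e_j={}&(w_j-e_j)+\big(8\psi_i(w_j)r_i-\eta_i(w_j)v_i\big)\\
&+(4\gamma_i^{-1}\psi_i+\eta_i)(w_j)\,p_i+(4\gamma_i^{-1}\psi_i-\eta_i)(w_j)\,q_i.
\end{align*}
The first term is in $C$ by the definition of a thin block. By Lemma \ref{pairs}, the second is a non-negative combination of the vectors $w_l\in C$, and the coefficients of $p_i$ and $q_i$ are non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{greedy}}\label{dkk}
For $k\in B_j$ we have $Pd_k=2^{-j/p'}e_j$. Define
$$
u_k=\Gamma\big(d_k-Pd_k+2^{-j/p'}y_j\big)=d_k+2^{-j/p'}(\Gamma y_j-e_j)\in C.
$$
The span of the vectors $\Gamma^{-1}u_k$ contains every $y_j$ and all finitely supported elements of $Z$. So $(u_k)$ has dense span. For finitely supported $a$,
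$$
\Big\|\sum a_ku_k\Big\|\asymp N(a):=\|a-Pa\|_p+\Big\|\sum_jt_j(a)y_j\Big\|.
$$
This is a norm of the type introduced in \cite{DKK2003}. We include the estimates for completeness. The triangle inequality gives
\begin{equation}\label{upper}
N(a)\lesssim\|a\|_p+\sum_j2^{-j/p'}\|a\chi_{B_j}\|_1.
\end{equation}
Since $(y_j)$ is a seminormalized basis, there is $c_0$ such that $N(a)\le1$ implies
\begin{equation}\label{lower}
|(Pa)_k|\le c_02^{-j/p}\quad(k\in B_j),\qquad N(a\chi_{B_1\cup\dots\cup B_j})\le c_0.
\end{equation}

(1) \emph{The basis property.} If $N(a)\le1$, then $\|a\chi_{B_j}\|_p\le1+c_0$. By \eqref{upper} and H\"older's inequality, $N(a\chi_A)\lesssim1$ for all $A\subset B_j$. Together with \eqref{lower}, this bounds all partial sums.

(2) \emph{Inequalities \eqref{lorentz}.} If $N(a)\le1$, then $\|a-Pa\|_p\le1$ and $|(Pa)_k|\lesssim k^{-1/p}$. This gives the left inequality. Next, $|a|\le\chi_A$ implies $N(a)\lesssim|A|^{1/p}$ by \eqref{upper}. This is immediate for $p=1$; for $p>1$, use $\sum_j2^{-j/p'}\min(2^j,|A|)\lesssim|A|^{1/p}$. The right inequality follows by Abel summation. In particular, $\|\sum_{k\in A}u_k\|\asymp|A|^{1/p}$.

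(3) \emph{Greedy sums.} Let $N(a)\le1$, and suppose that $|a_k|\ge\tau>0$ on $A$ and $|a_k|\le\tau$ off $A$. Let $j_0\ge1$ be the least integer with $c_02^{-j_0/p}\le\tau/2$, and put $F=\bigcup_{j<j_0}B_j$. Then $|F|\lesssim\tau^{-p}$ and $2^{-j_0/p'}\lesssim\tau^{p-1}$. Write
$$
a\chi_A=a\chi_F-a\chi_{F\setminus A}+a',\qquad a'=a\chi_{A\setminus F}.
$$
The first term is bounded by \eqref{lower}, and $N(a\chi_{F\setminus A})\lesssim\tau|F|^{1/p}\lesssim1$. On $A\setminus F$ we have $|(Pa)_k|\le|a_k|/2$. Hence $\|a'\|_p\le2\|a-Pa\|_p\le2$, and $\|a'\|_1\le2^p\tau^{1-p}$. Now \eqref{upper} gives $N(a')\lesssim1$. So $(u_k)$ is quasi-greedy, and by (2) it is almost greedy. \qed

\subsection{Some applications}\label{examples}
Each of the following total cones contains an almost greedy Schauder basis satisfying \eqref{lorentz}.

\textbf{(1)} \emph{Polynomials with non-negative coefficients in $L^p(0,1)$, $1\le p<\infty$.} The normalized monomials tend to zero almost everywhere. So a subsequence is a small perturbation of a disjoint sequence, and it spans a complemented copy of $\ell^p$.

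\textbf{(2)} \emph{Finite positive combinations of translates of $e^{-|x|^2}$ in $L^p(\bR^d)$, $1\le p<\infty$.} The same argument applies to translates going to infinity.

\textbf{(3)} \emph{Non-negative test functions in $W^{s,p}(\bR^d)$, $s\in\bN$, $1<p<\infty$.} The space is isomorphic to $L^p$, so it has a basis. Disjoint translates $\varphi_k$ of a non-negative test function $\varphi$ with $\int\varphi^2=1$ are equivalent to the basis of $\ell^p$. The map $f\mapsto\sum(\int f\varphi_k)\varphi_k$ is a bounded projection onto their span.

\textbf{(4)} \emph{Positive finite rank operators in the self-adjoint part of the Schatten class $S^p$, $1\le p<\infty$.} The diagonal is a complemented $\ell^p$. The space has a basis, because the matrices supported on $\{\max(i,j)=n\}$, $n\ge1$, form an FDD whose spaces are uniformly Euclidean (their elements have rank at most two).

\section{Counterexamples, and proof of Theorem \ref{Lp}}

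\subsection{Part I of Theorem \ref{Lp}}
A normalized basis of a reflexive space is weakly null. Conversely, by Kadec and Pe\l czy\'nski \cite{KP1962}, a normalized weakly null sequence in $L^p$, $p\ge2$, has a subsequence with complemented span that is equivalent to the basis of $\ell^2$ or of $\ell^p$. So Theorem \ref{greedy} applies. \qed

\subsection{Part II of Theorem \ref{Lp}}
Fix $p<r<2$. Independent identically distributed symmetric $r$-stable variables $\xi_k$, normalized in $L^p$, are isometrically equivalent to the basis of $\ell^r$. They are weakly null and have mean zero. Let $Y=[\xi_k]$, with the lattice structure and the positive cone $Y_+$ of $\ell^r$. Put
$$
C=C_0+Y_+,\qquad C_0=\Big\{f\in L^p:\ \|f\|_p\le2\int_0^1f\Big\}.
$$
The cone $C$ has interior points, so it is total.

Suppose that $u_k=c_k+w_k$, with $c_k\in C_0$ and $w_k\in Y_+$, is a normalized basis of $L^p$. It is weakly null, so $\|c_k\|_p\le2\int u_k\to0$. Choose intervals $J_n$ with $|J_n|=n$ and $\sum_{k\in J_n}\|c_k\|_p\le1/n$. Let $W$ be the ultraproduct of the spaces $[u_k]_{k\in J_n}$ along a free ultrafilter $\mathcal U$. Then $W$ is complemented in $(L^p)_{\mathcal U}$, which is an $L^p$-space. It is also contained in $Y_{\mathcal U}$, which is an $L^r$-space.

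By \cite{KP1962} and duality, a complemented subspace of an $L^p$-space either contains $\ell^p$ or is isomorphic to a Hilbert space. As $W$ has type $r>p$, it is isomorphic to a Hilbert space.

On the other hand, for each $j$ the $j$-th vectors of the families $(u_k)_{k\in J_n}$ define an element of $W$. These elements form a normalized basic sequence, hence a weakly null one, and they are positive in $Y_{\mathcal U}$. A positive weakly null sequence in an $L^r$-space tends to zero in measure on sets of finite measure. So our sequence has an almost disjoint subsequence, and $W$ contains $\ell^r$. This is a contradiction. \qed

\subsection{Reflexivity is not enough for the local criterion}
Take the reflexive space $X=\bR\oplus_1\big(\bigoplus_n\ell^1_n\big)_2$, which has a basis, and the total cone $C=\{(t,x):t\ge\|x\|\}$. If $e^n_1,\dots,e^n_n$ are the unit vectors of $\ell^1_n$, then the vectors $(1,e^n_k)\in C$ form a $2$-system. So condition (c) of Theorem \ref{main} holds. But $t\ge1/2$ on all unit vectors of $C$. Hence $C$ contains no normalized weakly null sequence, and therefore no basis of $X$.

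\end{document}
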